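\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\sG{{\sf G}}
\def\sT{{\sf T}}
\def\Ball{{\sf B}}
\def\dist{{\sf dist}}
\def\SDP{{\sf SDP}}
\def\bA{{\boldsymbol A}}
\def\bB{{\boldsymbol B}}
\def\bC{{\boldsymbol C}}
\def\bD{{\boldsymbol D}}
\def\bH{{\boldsymbol H}}
\def\bJ{{\boldsymbol J}}
\def\bM{{\boldsymbol M}}
\def\bN{{\boldsymbol N}}
\def\bP{{\boldsymbol P}}
\def\bQ{{\boldsymbol Q}}
\def\bR{{\boldsymbol R}}
\def\bS{{\boldsymbol S}}
\def\bU{{\boldsymbol U}}
\def\bV{{\boldsymbol V}}
\def\bX{{\boldsymbol X}}
\def\bY{{\boldsymbol Y}}
\def\bZ{{\boldsymbol Z}}
\def\be{{\boldsymbol e}}
\def\bw{{\boldsymbol w}}
\def\bx{{\boldsymbol x}}
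\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pois}{Poisson}

\title{A Short Proof That Local Algorithms Nearly Solve\\
the Bisection Semidefinite Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Montanari proved that, on an Erd\H{o}s--R\'enyi graph of average degree
$d\ge 1$, the semidefinite relaxation of minimum bisection has value per vertex
between $2\sqrt d\,(1-1/(d+1))$ and $2\sqrt d\,(1-1/(2d))$, and that local
algorithms reach the smaller of these numbers. Their upper bound rests on a
weighted Ihara--Bass formula and a long trace computation for a non-backtracking
matrix.

We give a short proof of this theorem that uses neither. We build the dual
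witness one edge at a time, discarding a vanishing fraction of the edges, in such
a way that its inverse is a supermartingale. Chebyshev's inequality then controls
the construction. The same argument improves the upper bound to $2\sqrt{d-1}$ for
$d\ge 2$. For the lower bound, a telescoping sum takes the place of the limit
theory of branching processes.
\end{abstract}

\section{Introduction}

A semidefinite program (SDP) on a graph couples all of the vertices to each
other, whereas a local algorithm lets each vertex see only a ball of fixed
radius. On sparse random graphs, the second method can nevertheless come close to
the first. A basic instance is the relaxation of minimum bisection. For a
symmetric $n\times n$ matrix $\bA$, with $\bJ$ the all-ones matrix, set
\begin{equation}\label{eq:SDP}
\SDP(\bA):=\max\Big\{\Big\<\bA-\frac dn\bJ,\,\bX\Big\>\;:\;
\bX\succeq 0,\;\;\bX_{ii}=1\mbox{ for all }i\Big\}.
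\end{equation}
When $\bA$ is the adjacency matrix of $G\sim\sG(n,d/n)$, Fan and Montanari
\cite[Theorem 2.2]{FM17} bounded this value from both sides, and deduced that
local algorithms asymptotically attain at least $8/9$ of it.

Most of their effort goes into the upper bound. Its dual witness is the Bethe
Hessian $(1-u^2)\Id+u^2\bD-u\bA$, where $\bD$ is the diagonal matrix of degrees,
corrected by a multiple of $\bJ$. To prove positivity, they pass through a
determinant identity to a centered non-backtracking matrix, and bound its
spectral radius by enumerating paths of length greater than $\log n$.

An edge can change $\SDP(\bA)$ by at most $2$, so a witness that ignores $o(n)$
edges of our choice is just as good. We exploit this freedom by choosing the
edges adaptively, and obtain the following.
\begin{description}
\item[An elementary upper bound.] We reveal the edges in random order and follow
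the inverse of the witness. The analysis consists of a matrix inequality for a
single edge and a first and second moment estimate for a single step. No paths or
cycles are counted, and no result on the spectrum or the local structure of
random graphs is used.
\item[A better constant.] The construction works for every $u\in(0,1)$, while the
non-backtracking argument needs $u<1/\sqrt d$. Optimizing over $u$ raises the
approximation guarantee from $8/9$ to $\sqrt{27/32}>0.918$.
\item[A direct lower bound.] We analyze the local algorithm at a finite radius.
This removes the martingale limits and the separate treatment of finite trees,
and gives an explicit radius for each accuracy.
\end{description}

\section{Main results}

We use the notion of local algorithm from \cite{FM17}.
\begin{definition}
A {\bf radius-$\ell$ local algorithm} is a measurable real function $F(G,i,\bz)$
of a locally finite graph $G$, a root $i$ and real vertex marks $\bz$, with two
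properties. It depends only on the isomorphism class of the marked ball of radius
$\ell$ rooted at $i$, and $\E_{\bz}F(G,i,\bz)^2=1$ when the marks are independent
standard Gaussians.
\end{definition}
On a graph with $n$ vertices, the matrix
$\bX_{ij}=\E_{\bz}\{F(G,i,\bz)F(G,j,\bz)\}$ is feasible for (\ref{eq:SDP}). Its
value per vertex is denoted by $\cE(F;G):=\frac1n\<\bA-\frac dn\bJ,\bX\>$. Define
also
\[
s(d):=\inf_{0<u<1}\Big\{\frac1u+(d-1)u\Big\}
=\begin{cases} d & 0\le d\le 2,\\ 2\sqrt{d-1} & d\ge 2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d\ge0$ be fixed, and let $G_n\sim\sG(n,d/n)$ have adjacency matrix $\bA$.
If $d<1$, then $\SDP(\bA)/n\to d$ almost surely. If $d\ge1$, then almost surely
\begin{equation}\label{eq:main}
2\sqrt d\Big(1-\frac1{d+1}\Big)\le\liminf_{n\to\infty}\frac{\SDP(\bA)}n
\le\limsup_{n\to\infty}\frac{\SDP(\bA)}n\le s(d)\le 2\sqrt d\Big(1-\frac1{2d}\Big).
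\end{equation}
In addition, for every $d\ge0$ and every integer $L\ge1$, there is a local
algorithm $F$ of radius at most $L$ for which, almost surely, the following limit
exists and satisfies
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\cE(F;G_n)\ge
2\sqrt d\Big(1-\frac1{d+1}\Big)\Big(1-\frac{\log(L+1)}L\Big).
\end{equation}
\end{theorem}

The last inequality in (\ref{eq:main}) follows by letting $u\uparrow1/\sqrt d$ in
the definition of $s(d)$, and it is strict for $d>1$. Since $L$ can be taken
arbitrarily large, Theorem \ref{thm:main} contains every assertion of
\cite[Theorem 2.2]{FM17}. The case $d=0$ is trivial (take $F=z(i)$), and we
assume $d>0$ from now on.

\begin{remark}
The ratio of the lower bound in (\ref{eq:main}) to $s(d)$ is $2\sqrt d/(d+1)$ for
$1\le d\le2$, and $(1+d^{-1}-d^{-2}-d^{-3})^{-1/2}$ for $d\ge2$. Its minimum is
$\sqrt{27/32}$, attained at $d=3$.
\end{remark}

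\section{Further related work}

Semidefinite relaxations at bounded average degree were analyzed by Gu\'edon and
Vershynin \cite{GV16}, and by Montanari and Sen \cite{MS16}, who identified the
leading term $2\sqrt d$ for large $d$. The closest work is \cite{FM17}, from
which we take both the form of the dual witness and the weights of the local
algorithm. Those weights are related to the Gaussian waves of \cite{CGHV15}. We
do not revisit the results of \cite{FM17} on harmonic measures or on the block
model, and we do not recover its auxiliary spectral estimates, which hold without
deleting edges.

The Bethe Hessian was proposed for clustering in \cite{SKZ14}. The arguments
known to us that limit its negative spectrum at bounded average degree all pass
through non-backtracking matrices, using the results or the method of Bordenave,
Lelarge and Massouli\'e \cite{BLM18}. Besides \cite{FM17}, see
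\cite{BMR21,SZ25,DMc26}.

Following an inverse through low-rank updates, while shifting a barrier to
compensate, is the method of Batson, Spielman and Srivastava \cite{BSS12}.
Srivastava and Vershynin \cite{SV13} applied it to random updates, and Chafa\"i
and Tikhomirov \cite{CT18} used it to locate the spectral edges of sample
covariance matrices. Recently, Jadbabaie, Saberi and Sra \cite{JSS26} constructed
graph signings by inserting vertices one at a time, with deletions guided by the
diagonal of an inverse. Our argument belongs to this family. Its particular
features are an update of the inverse that is linear in the new edge, and a drift
inequality that holds in the semidefinite order and so controls each diagonal
entry separately.

The constant $2\sqrt{d-1}$, with $d$ an average degree, also appears in an
existence theorem of Cohen and Maor for irregular expanders; see
\cite[Theorem 1.3]{DM26} and the discussion there.

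\section{Notation}

Matrices and vectors are in boldface, $[n]=\{1,\dots,n\}$, and $\be_i$ is the
$i$th coordinate vector. We write $\<\bA,\bB\>=\Tr(\bA\bB^{\sT})$, and
$\|\cdot\|$ for the Euclidean or operator norm. For $i,j\in[n]$, let
$\bS_{ij}:=\be_i\be_j^{\sT}+\be_j\be_i^{\sT}$. Feasible points of (\ref{eq:SDP})
have entries in $[-1,1]$, so every symmetric $\bM$ satisfies
\begin{equation}\label{eq:lip}
|\SDP(\bM+\bS_{ij})-\SDP(\bM)|\le2.
\end{equation}
The ball of radius $r$ around $i$ in $G$ is $\Ball_r(i;G)$, and $|\Ball_r(i;G)|$
is its number of vertices. Constants in $O(\cdot)$ may depend on the fixed
parameters $d,u,\eps$.

\section{Upper bound: Theorem \ref{thm:main}}

Fix $u\in(0,1)$ and $\eps\in(0,1/2)$, and put
\[
\bH_{ij}:=\frac{u^2(\be_i\be_i^{\sT}+\be_j\be_j^{\sT})-u\,\bS_{ij}}{1-u^2},
\qquad c_\eps:=\frac1{1-2\eps}+\frac{3\eps d}2 .
\]
Up to the factor $1-u^2$, the Bethe Hessian of a graph is $\Id$ plus the sum of
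$\bH_{ij}$ over its edges. Let $(i_t,j_t)_{t\ge1}$ be independent uniform
elements of $[n]^2$, and let $m:=\lfloor dn/2\rfloor$. The next statement
supplies the dual witness.

\begin{theorem}\label{thm:psd}
There is a random set $K\subseteq[m]$ with $\E(m-|K|)=O(n^{3/4})$ such that
\begin{equation}\label{eq:psd}
c_\eps\Id+\frac{ud}n\bJ+\sum_{t\in K}\bH_{i_tj_t}\succ0 .
\end{equation}
\end{theorem}

The upper bound is a routine consequence, which we derive first.

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
Take the scalar product of (\ref{eq:psd}) with a feasible $\bX$, and multiply by
$(1-u^2)/u$. This gives
\[
\Big\<\sum_{t\in K}\bS_{i_tj_t}-(1-u^2)\frac dn\bJ,\,\bX\Big\>
\le\frac{1-u^2}u\,c_\eps n+2u|K| .
\]
Let $\bM:=\sum_{t\le m}\bS_{i_tj_t}$. Using $\<\bJ,\bX\>\ge0$, $2|K|\le dn$ and
(\ref{eq:lip}), we get
\[
\frac1n\E\,\SDP(\bM)\le\frac{1-u^2}u\,c_\eps+ud+O(n^{-1/4}).
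\]
Letting $n\to\infty$, then $\eps\to0$, and optimizing over $u$ yields
$\limsup_n\E\,\SDP(\bM)/n\le s(d)$. Changing one pair $(i_t,j_t)$ moves
$\SDP(\bM)$ by at most $4$. Hence, for $\eta>0$, the bounded differences
inequality \cite{McD89} gives
$\P[\SDP(\bM)\ge\E\,\SDP(\bM)+\eta n]\le\exp(-\eta^2n^2/(8m))$.

To pass to $\sG(n,d/n)$, take an independent Poisson variable $N$ of mean
$-\frac{n^2}2\log(1-d/n)=dn/2+O(1)$. Form a graph from the first $N$ pairs,
erasing loops and repeated edges. By Poisson splitting, each edge is present
independently with probability $d/n$. If $\bA$ is the adjacency matrix of this
graph and $N'$ is its number of edges, then (\ref{eq:lip}) shows that
\[
\SDP(\bA)\le\SDP(\bM)+2|N-m|+2(N-N').
\]
By Chernoff's bound, the Poisson variable $N$ and the binomial variable $N'$ are
both within $\eta n$ of $m$, except with probability exponentially small in $n$.
Thus $\P[\SDP(\bA)/n>s(d)+8\eta]$ is summable in $n$ for each $\eta>0$. By
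Borel--Cantelli, $\limsup_n\SDP(\bA)/n\le s(d)$ almost surely, for every $d>0$.
\end{proof}

The idea behind Theorem \ref{thm:psd} is as follows. Suppose that the inverse
$\bR$ of the current witness agrees with the identity on the $2\times2$ block
indexed by $i,j$. Adding $\bH_{ij}$ to the witness then changes its inverse to
exactly $\bR+u\bR\bS_{ij}\bR$. This is linear in $\bS_{ij}$, so its average over
a random pair is easy to compute and to cancel. Our first lemma shows that the
same update remains usable when the block is only bounded above by the identity.

\begin{lemma}\label{lem:edge}
Let $\bR\succ0$ and $i\ne j$. Suppose that the principal submatrix of $\bR$
indexed by $i,j$ is $\preceq\Id$. Then $\bR+u\bR\bS_{ij}\bR\succ0$, and
\[
(\bR+u\bR\bS_{ij}\bR)^{-1}\preceq\bR^{-1}+\bH_{ij}.
\]
\end{lemma}

We can now construct $K$. Set
\[
\bQ_0:=(1-2\eps)\Id,\qquad \bP:=\frac{2u}{n^2}\bJ+\frac{3\eps}n\Id,
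\]
and for $t=1,\dots,m$ define
\begin{equation}\label{eq:process}
\bR_t:=(\bQ_{t-1}^{-1}+\bP)^{-1},\qquad \bQ_t:=\bR_t+u\bR_t\bY_t\bR_t,
\end{equation}
where $\bY_t$ is chosen by the following rule. A pair $(i,j)\in[n]^2$ is
{\bf good} at time $t$ if
\[
i\ne j,\qquad(\bR_t)_{ii}\le1-\eps,\qquad(\bR_t)_{jj}\le1-\eps,\qquad
|(\bR_t)_{ij}|\le\eps,
\]
and {\bf bad} otherwise. Let $b_t$ be the number of bad pairs. The time $t$ is
{\bf active} if
\[
b_t\le\eps^2n^2\qquad\mbox{and}\qquad\Tr\bR_t^2\le n^{3/2}.
\]
If $t$ is active and $(i_t,j_t)$ is good, we put $t$ in $K$ and set
$\bY_t:=\bS_{i_tj_t}$. Otherwise $t\notin K$ and $\bY_t:=0$. A good pair
satisfies the hypothesis of Lemma \ref{lem:edge}, by diagonal dominance. By
induction, all the $\bR_t$ and $\bQ_t$ are therefore well defined and positive
definite.

\begin{lemma}\label{lem:few}
The set $K$ constructed above satisfies $\E(m-|K|)=O(n^{3/4})$.
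\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:psd}]
For $t\notin K$ we have $\bQ_t^{-1}=\bQ_{t-1}^{-1}+\bP$. For $t\in K$, Lemma
\ref{lem:edge} gives $\bQ_t^{-1}\preceq\bQ_{t-1}^{-1}+\bP+\bH_{i_tj_t}$. Summing
over $t$,
\[
0\prec\bQ_m^{-1}\preceq\frac1{1-2\eps}\Id+m\bP+\sum_{t\in K}\bH_{i_tj_t}.
\]
This implies (\ref{eq:psd}) because $m\le dn/2$. The size of $K$ is given by
Lemma \ref{lem:few}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:edge}}

The lemma is a case of the operator Jensen inequality for the inverse
\cite{Dav57}, and we verify it directly. Put
\[
\bU:=(\be_i,\be_j)\in\R^{n\times2},\qquad\bV:=\bR^{1/2}\bU,\qquad
\bN:=\Id-\bV\bV^{\sT},\qquad\bC:=\begin{pmatrix}1&u\\u&1\end{pmatrix}.
\]
The hypothesis reads $\bV^{\sT}\bV\preceq\Id$, so $\bN\succeq0$. We have
$\bR+u\bR\bS_{ij}\bR=\bR^{1/2}\bZ\bR^{1/2}$, where
\[
\bZ:=\bN+\bV\bC\bV^{\sT}\succeq(1-u)\Id\succ0 .
\]
For all $\bx,\by\in\R^n$, the Cauchy--Schwarz and AM--GM inequalities give
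\[
2\<\bx,\by\>=2\<\bx,\bN\by\>+2\<\bV^{\sT}\bx,\bV^{\sT}\by\>
\le\<\bx,(\bN+\bV\bC^{-1}\bV^{\sT})\bx\>+\<\by,\bZ\by\>.
\]
The choice $\by=\bZ^{-1}\bx$ shows that
$\bZ^{-1}\preceq\Id+\bV(\bC^{-1}-\Id)\bV^{\sT}$. To conclude, multiply by
$\bR^{-1/2}$ on the left and on the right, and note that
$\bU(\bC^{-1}-\Id)\bU^{\sT}=\bH_{ij}$. \qed

\subsection{Proof of Lemma \ref{lem:few}}

Let $\cF_t$ be the $\sigma$-field generated by the first $t$ pairs. Then $\bR_t$,
$b_t$ and the event that $t$ is active are $\cF_{t-1}$-measurable. All variables
below take finitely many values.

\medskip\noindent{\bf Step 1: $\bQ_t$ is a supermartingale.}
Two applications of the resolvent identity give
\begin{equation}\label{eq:resolvent}
\bQ_{t-1}=\bR_t+\bR_t\bP\bR_t+\bR_t\bP\bQ_{t-1}\bP\bR_t
\succeq\bR_t+\bR_t\bP\bR_t\succeq\bR_t .
\end{equation}
Let $\bB_t$ be the symmetric $0$--$1$ matrix that marks the bad pairs. If $t$ is
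active, then $\|\bB_t\|\le\sqrt{b_t}\le\eps n$, and so
\[
u\,\E[\bY_t\mid\cF_{t-1}]=\frac{2u}{n^2}(\bJ-\bB_t)\preceq\bP-\frac\eps n\Id .
\]
If $t$ is not active, then $\bY_t=0$ and the same upper bound holds. Together
with (\ref{eq:process}) and (\ref{eq:resolvent}), this yields
\begin{equation}\label{eq:drift}
\E[\bQ_t\mid\cF_{t-1}]\preceq\bQ_{t-1}-\frac\eps n\bR_t^2 .
\end{equation}
Take expectations and sum over $t$. Since $\bQ_0\preceq\Id$ and $\bQ_m\succ0$, we
obtain
\begin{equation}\label{eq:budget}
\sum_{t=1}^m\E\,\bR_t^2\preceq\frac n\eps\Id,
\qquad\mbox{and hence}\qquad\sum_{t=1}^m\E\Tr\bR_t^2\le\frac{n^2}\eps .
\end{equation}

\medskip\noindent{\bf Step 2: few diagonal entries ever exceed $1-\eps$.}
Fix $k\in[n]$. Write $q_t:=(\bQ_t)_{kk}$ and
$\Delta_t:=q_t-\E[q_t\mid\cF_{t-1}]$. Let $\tau$ be the first time at which
$q_t>1-\eps$, or $\tau:=m$ if there is no such time. If $t$ is not active, then
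$\Delta_t=0$. If $t$ is active, then $q_t-(\bR_t)_{kk}$ equals either $0$ or
$2u(\bR_t)_{ki_t}(\bR_t)_{kj_t}$, so
\[
\E[\Delta_t^2\mid\cF_{t-1}]\le\frac4{n^2}\sum_{i,j}(\bR_t)_{ki}^2(\bR_t)_{kj}^2
=\frac4{n^2}\big((\bR_t^2)_{kk}\big)^2 .
\]
For active $t\le\tau$, inequality (\ref{eq:resolvent}) gives
$(\bR_t^2)_{kk}\le\|\bR_t\|\,(\bR_t)_{kk}\le n^{3/4}q_{t-1}\le n^{3/4}$.
Orthogonality of martingale increments and (\ref{eq:budget}) now imply
\[
\E\Big[\Big(\sum_{t\le\tau}\Delta_t\Big)^2\Big]
\le\frac{4n^{3/4}}{n^2}\sum_{t=1}^m\E(\bR_t^2)_{kk}\le\frac4{\eps\,n^{1/4}} .
\]
By (\ref{eq:drift}) we have $\sum_{t\le\tau}\Delta_t\ge q_\tau-q_0$, and this
exceeds $\eps$ whenever $\max_tq_t>1-\eps$. By Chebyshev's inequality, the latter
event has probability at most $4\eps^{-3}n^{-1/4}$. Consequently the set
\[
I:=\big\{k\in[n]:\max_{t\le m}(\bQ_t)_{kk}>1-\eps\big\}
\]
satisfies $\E|I|=O(n^{3/4})$.

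\medskip\noindent{\bf Step 3: counting the discarded pairs.}
Since $\bR_t\preceq\bQ_{t-1}$, a bad pair $(i,j)$ has $i=j$, or has an endpoint
in $I$, or has $|(\bR_t)_{ij}|>\eps$. Therefore
$b_t\le n+2n|I|+\eps^{-2}\Tr\bR_t^2$. By Step 2 and (\ref{eq:budget}), it follows
that $\sum_{t\le m}\E b_t=O(n^{11/4})$.

The probability $\P[t\notin K\mid\cF_{t-1}]$ equals $b_t/n^2$ if $t$ is active,
and $1$ otherwise. In either case it is at most
$b_t/(\eps^2n^2)+n^{-3/2}\Tr\bR_t^2$. Using (\ref{eq:budget}) once more,
\[
\E(m-|K|)\le\sum_{t=1}^m\Big(\frac{\E b_t}{\eps^2n^2}
+\frac{\E\Tr\bR_t^2}{n^{3/2}}\Big)=O(n^{3/4})+O(n^{1/2}),
\]
as claimed. \qed

\section{Lower bounds: Theorem \ref{thm:main}}

\subsection{Local weak convergence}

Let $(T,o)$ be a Galton--Watson tree with $\Pois(d)$ offspring. As in
\cite[Section 6.1]{FM17}, we use the textbook fact that $G_n$ converges locally
to $T$ almost surely; see \cite[Section 2.4]{vdH24} or \cite[Chapter 3]{Bor16}.
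That is, if $f(G,i)$ is bounded and depends only on the isomorphism class of a
ball of fixed radius rooted at $i$, then almost surely
\begin{equation}\label{eq:vertex}
\frac1n\sum_if(G_n,i)\to\E f(T,o).
\end{equation}
We need two consequences. First, let $T_e$ consist of two independent copies of
$T$, with their roots $o,o'$ joined by an edge. For a bounded local function $g$
of a directed edge, almost surely
\begin{equation}\label{eq:edge}
\frac1n\sum_{i,j}\bA_{ij}\,g(G_n,i,j)\to d\,\E g(T_e,o,o').
\end{equation}
To see this, apply (\ref{eq:vertex}) to $f(G,i)=\sum_{j\sim i}g(G,i,j)$,
restricted to vertices of degree at most $k$, and let $k\to\infty$. The omitted
vertices are negligible, since the average degree of $G_n$ tends to
$d=\E\deg(o)$ almost surely. The limit has the stated form because a size-biased
$\Pois(d)$ variable is distributed as $1+\Pois(d)$.

Second, suppose that $r<\infty$, or that $r=\infty$ and $d<1$. In both cases
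$\Ball_r(o;T)$ is almost surely finite. Then almost surely
\begin{equation}\label{eq:balls}
\frac1{n^2}\sum_i|\Ball_r(i;G_n)|\to0 .
\end{equation}
Indeed, the left side is at most $k/n$ plus the fraction of vertices with
$|\Ball_r(i;G_n)|>k$. This condition depends only on $\Ball_k(i;G_n)$, so the
fraction tends to $\P[|\Ball_r(o;T)|>k]$, which vanishes as $k\to\infty$.

\subsection{Key lemma}

For $\ell\ge1$ and a vertex $i$ of a graph $G$, let $\bw_i$ be the vector with
entries $w_i(v)=d^{-\dist(i,v)/2}$ if $\dist(i,v)\le\ell$, and $w_i(v)=0$
otherwise. We use the radius-$\ell$ local algorithm
$F_\ell(G,i,\bz):=\<\bw_i,\bz\>/\|\bw_i\|$. The associated feasible point has
entries
\[
\rho_\ell(G,i,j):=\frac{\<\bw_i,\bw_j\>}{\|\bw_i\|\,\|\bw_j\|}\in[0,1].
\]

\begin{lemma}\label{lem:tree}
For each $L\ge1$ there is $\ell\in\{1,\dots,L\}$ such that
\[
\E\rho_\ell(T_e,o,o')\ge\frac{2\sqrt d}{d+1}\Big(1-\frac{\log(L+1)}L\Big).
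\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bounds)]
We have $\rho_\ell(G_n,i,j)=0$ unless $\dist(i,j)\le2\ell$. By (\ref{eq:balls})
with $r=2\ell$, the term $\frac dn\bJ$ therefore contributes $o(1)$ to
$\cE(F_\ell;G_n)$. By (\ref{eq:edge}),
$\cE(F_\ell;G_n)\to d\,\E\rho_\ell(T_e,o,o')$ almost surely, and Lemma
\ref{lem:tree} gives (\ref{eq:local}). Since $\SDP(\bA)/n\ge\cE(F_\ell;G_n)$,
letting $L\to\infty$ proves the first inequality of (\ref{eq:main}).

For $d<1$, let $\bX_{ij}=1$ if $i$ and $j$ lie in the same component of $G_n$,
and $\bX_{ij}=0$ otherwise. This matrix is feasible, $\<\bA,\bX\>/n$ is the
average degree, and $\<\bJ,\bX\>=o(n^2)$ by (\ref{eq:balls}) with $r=\infty$.
Thus $\liminf_n\SDP(\bA)/n\ge d$ almost surely, which matches the upper bound
$s(d)=d$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tree}}

Let $Z_k$ be the number of vertices of $T_e$ at distance $k$ from the set
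$\{o,o'\}$, and let $W_\ell:=\sum_{k=0}^\ell d^{-k}Z_k$. Then $W_0=2$ and
$\E W_L=2(L+1)$. A vertex counted by $Z_k$ is at distance $k$ from one of $o,o'$
and at distance $k+1$ from the other. Hence
\[
\<\bw_o,\bw_{o'}\>=\frac{W_{\ell-1}}{\sqrt d},\qquad
2\|\bw_o\|\,\|\bw_{o'}\|\le\|\bw_o\|^2+\|\bw_{o'}\|^2
=W_\ell+\frac{W_{\ell-1}}d\le\frac{d+1}d\,W_\ell .
\]
Since $x\ge1+\log x$, it follows that
\[
\rho_\ell(T_e,o,o')\ge\frac{2\sqrt d}{d+1}\cdot\frac{W_{\ell-1}}{W_\ell}
\ge\frac{2\sqrt d}{d+1}\big(1+\log W_{\ell-1}-\log W_\ell\big).
\]
Average over $\ell=1,\dots,L$. The logarithms telescope, and Jensen's inequality
gives $\E\log(W_L/W_0)\le\log(L+1)$. Therefore
\[
\frac1L\sum_{\ell=1}^L\E\rho_\ell(T_e,o,o')
\ge\frac{2\sqrt d}{d+1}\Big(1-\frac{\log(L+1)}L\Big),
\]
and some term of the sum is at least as large as the average. \qed

\begin{thebibliography}{CGHV15}

\bibitem[BLM18]{BLM18}
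C.~Bordenave, M.~Lelarge, and L.~Massouli\'e.
Nonbacktracking spectrum of random graphs: community detection and nonregular
Ramanujan graphs. \emph{Annals of Probability}, 46, 2018.

\bibitem[BMR21]{BMR21}
J.~Banks, S.~Mohanty, and P.~Raghavendra.
Local statistics, semidefinite programming, and community detection.
In \emph{SODA}, 2021. arXiv:1911.01960.

\bibitem[Bor16]{Bor16}
C.~Bordenave.
\emph{Lecture notes on random graphs and probabilistic combinatorial
optimization}, 2016.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 41, 2012.

\bibitem[CGHV15]{CGHV15}
E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, and B.~Vir\'ag.
Invariant Gaussian processes and independent sets on regular graphs of large
girth. \emph{Random Structures \& Algorithms}, 47, 2015.

\bibitem[CT18]{CT18}
D.~Chafa\"i and K.~Tikhomirov.
On the convergence of the extremal eigenvalues of empirical covariance matrices
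with dependence. \emph{Probability Theory and Related Fields}, 170, 2018.

\bibitem[Dav57]{Dav57}
C.~Davis. A Schwarz inequality for convex operator functions.
\emph{Proceedings of the American Mathematical Society}, 8, 1957.

\bibitem[DM26]{DM26}
A.~Dogon and G.~Maor.
Strong convergence for zig-zag products and typical spectra of irregular graphs.
arXiv:2611.09732, 2026.

\bibitem[DMc26]{DMc26}
D.~Dong and T.~McKenzie.
The Bethe--Hessian down to the percolation threshold. arXiv:2608.16672, 2026.

\bibitem[FM17]{FM17}
Z.~Fan and A.~Montanari.
How well do local algorithms solve semidefinite programs?
In \emph{STOC}, 2017. Numbering refers to arXiv:1610.05350.

\bibitem[GV16]{GV16}
O.~Gu\'edon and R.~Vershynin.
Community detection in sparse networks via Grothendieck's inequality.
\emph{Probability Theory and Related Fields}, 165, 2016.

\bibitem[JSS26]{JSS26}
A.~Jadbabaie, A.~Saberi, and S.~Sra.
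Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time.
arXiv:2609.23855, 2026.

\bibitem[McD89]{McD89}
C.~McDiarmid. On the method of bounded differences.
In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

\bibitem[MS16]{MS16}
A.~Montanari and S.~Sen.
Semidefinite programs on sparse random graphs and their application to community
detection. In \emph{STOC}, 2016. arXiv:1504.05910.

\bibitem[SKZ14]{SKZ14}
A.~Saade, F.~Krzakala, and L.~Zdeborov\'a.
Spectral clustering of graphs with the Bethe Hessian. In \emph{NIPS}, 2014.

\bibitem[SV13]{SV13}
N.~Srivastava and R.~Vershynin.
Covariance estimation for distributions with $2+\varepsilon$ moments.
\emph{Annals of Probability}, 41, 2013.

\bibitem[SZ25]{SZ25}
L.~Stephan and Y.~Zhu.
Community detection with the Bethe-Hessian. In \emph{COLT}, 2025.

\bibitem[vdH24]{vdH24}
R.~van~der Hofstad.
\emph{Random Graphs and Complex Networks, Volume 2}.
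Cambridge University Press, 2024.

\end{thebibliography}
\end{document}
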